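# A short proof that the Reeb graph edit distance is universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Landi and Mémoli proved that the Reeb graph edit distance is the largest stable distance between Reeb graphs. Their proof follows a Reeb graph through all its changes along a straight-line homotopy. We give a shorter proof that uses no homotopy: pass to a 1-skeleton, contract some subgraphs, and write down one explicit graph at each end. The resulting edit zigzag always has three steps. An appendix shows that two steps do not suffice.

## 1. The theorem

We use the definitions of [1], with shorter names. A *space* is a compact connected polyhedron, and a *graph* is a space of dimension at most 1. Connected sets are nonempty by convention, and edges are closed.

A map is *monotone* if it is piecewise linear (PL) and all its fibers are connected. In particular, it is surjective. Spaces and monotone maps are the "Reeb domains" and "Reeb quotient maps" of [1]. A *Reeb graph* $(R,f)$ is a graph $R$ with a PL function $f:R\to\mathbb R$ whose fibers are finite.

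A *zigzag* of length $n\ge1$ is a diagram of monotone maps
$$R_0\leftarrow X_1\to R_1\leftarrow\cdots\leftarrow X_n\to R_n,$$
where the $(R_i,f_i)$ are Reeb graphs and the $X_i$ are spaces. It is a *graph zigzag* if every $X_i$ is a graph. Its *limit* is the fiber product
$$L=X_1\times_{R_1}\cdots\times_{R_{n-1}}X_n .$$
A point of $L$ determines a point $r_i$ in each $R_i$. The *cost* of the zigzag is
$$\sup_{L}\Big(\max_i f_i(r_i)-\min_i f_i(r_i)\Big).$$
A *coupling* of $(R,f)$ and $(S,g)$ is a zigzag $R\xleftarrow{p}X\xrightarrow{q}S$ of length one. Its cost is $\|fp-gq\|_\infty$. Couplings always exist, for example $X=R\times S$.

Let $\delta_{PL}(R,S)$, $\delta_{ePL}(R,S)$ and $\delta_{eGraph}(R,S)$ be the infimum of the cost over, respectively, all couplings, all zigzags and all graph zigzags from $R$ to $S$. The last is the *Reeb graph edit distance*.

An extended pseudometric $d$ on Reeb graphs is *stable* if $d(R,S)$ is at most the cost of every coupling of $R$ and $S$. Equivalently, $d\le\delta_{PL}$. It is *universal* if it is stable and bounds every stable extended pseudometric from above.

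> **Theorem** (Bauer–Landi–Mémoli [1]). We have $\delta_{PL}=\delta_{ePL}=\delta_{eGraph}$, and this function is a stable and universal pseudometric.

### Previous work

Universal edit distances were first obtained by Di Fabio and Landi, for Reeb graphs of curves [2] and of surfaces [3]. Bauer, Di Fabio and Landi [4] proposed an edit distance for general Reeb graphs, which [1] reformulates as above. The only proof of the Theorem that I know is the one in [1]. The subject is surveyed in [5], and the later comparison of Reeb graph distances in [6] quotes the Theorem from [1].

The difficulty lies in the inequality $\delta_{eGraph}\le\delta_{PL}$: a coupling of arbitrary dimension must be replaced by a zigzag of graphs. Section 5 of [1] does this in five lemmas and a theorem, as follows.

1. It cuts the homotopy $(1-\lambda)fp+\lambda gq$ at every time when two vertex values cross.
2. It forms the Reeb graphs of these functions at and between the crossing times.
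3. It builds monotone maps between neighboring Reeb graphs. This needs a lifting lemma for reparametrized functions and a relation defined by open stars and carriers. The relation is shown to be a continuous surjective map, and a nerve argument shows that its fibers are connected.
4. It bounds the cost by a telescoping sum.

### What is new

We replace all four steps by a direct proof of the following statement.

> **Proposition 1.** If two Reeb graphs have a coupling of cost $D$, then for every $\varepsilon>0$ they are joined by a graph zigzag of length three and cost at most $D+2\varepsilon$.

The proof, in Section 3, never forms the Reeb graph of a function. So it does not even need the fact that the Reeb quotient of a PL function is a graph. Every map in the zigzag is a contraction of subgraphs or a coordinate projection, and its fibers can be read off from its definition.

The bound on the length is also new. The zigzag in [1] has cost at most $D$, but its length depends on the triangulation. Ours has fixed length, and the extra $2\varepsilon$ disappears in the infimum.

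The easy half of the Theorem uses the fiber-product argument of [1], which we prove in full in Sections 2 and 4. Two devices in Section 3 have precedents in [6], where they serve other inequalities: subdividing a Reeb graph into short edges, and writing a coupling as a union of products.

## 2. Preliminaries

We use only the following textbook facts (see [7, Chapters 1–2] for the first two).

* Compact polyhedra are closed under finite products, finite unions, and preimages under PL maps between compact polyhedra.
* Finitely many compact subpolyhedra of a compact polyhedron are subcomplexes of a single triangulation.
* A connected simplicial complex has a connected 1-skeleton.

**Lemma 2.**

(a) *Under a monotone map of compact polyhedra, the preimage of a closed connected set is connected. Hence composites of monotone maps are monotone.*

(b) *The limit $L$ of a zigzag gives a coupling $R_0\leftarrow L\to R_n$, whose cost is at most that of the zigzag.*

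*Proof.* (a) Suppose that the preimage of a closed set $C$ splits into two disjoint nonempty compact sets. Each fiber over $C$ lies in just one of them. Their images therefore split $C$ into two disjoint nonempty compact sets.

(b) Let $X\xrightarrow{p}R\xleftarrow{q}Y$ be monotone maps of spaces. Embed $R$ in a Euclidean space. Then $X\times_RY$ is the zero set of the PL map $(x,y)\mapsto p(x)-q(y)$, so it is a compact polyhedron. The fibers of its projections to $X$ and $Y$ are copies of fibers of $q$ and $p$. Both projections are therefore monotone, and $X\times_RY$ is connected by (a).

By induction and (a), $L$ is a space with monotone maps to $R_0$ and $R_n$. Finally, $|f_0(r_0)-f_n(r_n)|\le\max_i f_i(r_i)-\min_i f_i(r_i)$. ∎

## 3. The three-step zigzag

The idea is to replace a coupling $X$ by its 1-skeleton $G$. The restricted map $G\to R$ need not have connected fibers. We can, however, keep the preimages of vertices and of whole edges connected, and the next lemma shows that this is enough.

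**Lemma 3.** *Let $\varepsilon>0$, and let $(R,f)$ be a Reeb graph, triangulated so that $f$ varies by at most $\varepsilon$ on each edge. Let $G$ be a triangulated graph, and let $p:G\to R$ be a continuous map under which the preimage of every vertex and every edge is a connected subcomplex. Then there are a graph $A$, a Reeb graph $(R',f')$ and monotone maps*
$$R\xleftarrow{\ a\ }A\xrightarrow{\ b\ }R'\xleftarrow{\ c\ }G$$
*such that, whenever $b(w)=c(x)$, both $f(a(w))$ and $f'(c(x))$ are within $\varepsilon$ of $f(p(x))$.*

*Proof.* **The graph $R'$.** For each vertex $v$ of $R$, contract the connected subgraph $p^{-1}(v)$ of $G$ to a point $v'$. Let $c:G\to R'$ be the quotient map. If we first cut each uncontracted edge into three, then $R'$ is a simplicial graph and $c$ is simplicial. Thus $c$ is monotone.

The map $p$ factors as $p=\pi c$ with $\pi:R'\to R$ continuous. For each vertex $v$ we have $\pi^{-1}(v)=\{v'\}$. For each edge $e$, the set $\pi^{-1}(e)=c(p^{-1}(e))$ is a connected subgraph.

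**The function $f'$.** Subdivide $R'$ so that $f\pi$ varies by at most $\varepsilon/2$ on each edge. Give the vertices distinct values within $\varepsilon/2$ of their values under $f\pi$, and extend linearly. The resulting PL function $f'$ has finite fibers, and $\|f'-f\pi\|_\infty\le\varepsilon$. In particular, $f'(c(x))$ is within $\varepsilon$ of $f(p(x))$.

**The graph $A$.** Let $m_e$ be the midpoint of the edge $e$ of $R$. Let $N_v$ be the union of the vertex $v$ and the half-edges $[v,m_e]$ at $v$. Put
$$A=\bigcup_{v}\big(N_v\times\{v'\}\big)\ \cup\ \bigcup_{e}\big(\{m_e\}\times\pi^{-1}(e)\big)\ \subseteq\ R\times R',$$
and let $a$ and $b$ be the two projections. In words, $A$ is $R$ with a copy of $\pi^{-1}(e)$ inserted in the middle of each edge $e$. It is a compact polyhedron of dimension at most 1.

For $v\in e$ we have $m_e\in N_v$ and $v'\in\pi^{-1}(e)$. So the fibers of the projections are as follows.

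| Map | Point | Fiber |
|---|---|---|
| $a$ | a midpoint $m_e$ | $\{m_e\}\times\pi^{-1}(e)$ |
| $a$ | any other $r\in R$ | the point $(r,v')$, for the unique $v$ with $r\in N_v$ |
| $b$ | a point $v'$ | $N_v\times\{v'\}$ |
| $b$ | any other $y\in R'$ | the point $(m_e,y)$, for the unique $e$ with $\pi(y)\in e$ |

All of these are connected. Hence $a$ and $b$ are monotone, and $A$ is connected by Lemma 2(a).

Finally, let $w=(r,y)\in A$ with $y=c(x)$. By the definition of $A$, the points $r$ and $\pi(y)=p(x)$ are equal or lie on a common edge. So $f(r)$ is within $\varepsilon$ of $f(p(x))$. ∎

**Proof of Proposition 1.** Let $R\xleftarrow{p}X\xrightarrow{q}S$ be a coupling of $(R,f)$ and $(S,g)$ of cost $D$. Triangulate $R$ and $S$ so that $f$ and $g$ vary by at most $\varepsilon$ on each edge.

The preimages in $X$ of the vertices and edges of $R$ and $S$ form a finite family of compact subpolyhedra. Each is connected by Lemma 2(a). Triangulate $X$ so that all of them are subcomplexes; we do not need $p$ or $q$ to be simplicial. Let $G$ be the 1-skeleton of $X$.

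Each of these subcomplexes meets $G$ in its own 1-skeleton, which is connected. So Lemma 3 applies to both $p|_G$ and $q|_G$, and gives a graph zigzag
$$R\leftarrow A\to R'\leftarrow G\to S'\leftarrow B\to S .$$

Take a point of its limit, and let $x$ be its coordinate in $G$. By Lemma 3, its function values on $R$ and $R'$ are within $\varepsilon$ of $f(p(x))$. Its values on $S'$ and $S$ are within $\varepsilon$ of $g(q(x))$. Since $|f(p(x))-g(q(x))|\le D$, any two of the four values differ by at most $D+2\varepsilon$. ∎

## 4. Proof of the Theorem

We have
$$\delta_{PL}\le\delta_{ePL}\le\delta_{eGraph}\le\delta_{PL}.$$
The first inequality is Lemma 2(b). The second holds because graph zigzags are zigzags. The third is Proposition 1.

The function $\delta_{PL}$ is symmetric, and the identity coupling gives $\delta_{PL}(R,R)=0$. Two consecutive couplings of costs $D$ and $D'$ form a zigzag of cost at most $D+D'$, so Lemma 2(b) gives the triangle inequality. Thus $\delta_{PL}$ is a pseudometric. Since stability of $d$ means exactly that $d\le\delta_{PL}$, the pseudometric $\delta_{PL}$ is stable and universal. ∎

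## Appendix. Two steps do not suffice

This appendix is not used above. It shows that the length in Proposition 1 cannot be reduced, even if the cost may grow by a constant factor.

**Proposition 4.** *For every integer $n\ge3$ there are Reeb graphs $R$ and $S$ with $\delta_{PL}(R,S)\le2$ such that every graph zigzag of length at most two between them has cost greater than $(n-2)/2$.*

*Proof.* Let $\Lambda=\{(i,j)\in\{0,\dots,n\}^2:|i-j|\le2\}$. Choose distinct positive multiples $t_\lambda$ of $4n$, one for each $\lambda\in\Lambda$.

Both $R$ and $S$ are trees, consisting of a spine $[0,n]$ and one rising branch for each $\lambda=(i,j)\in\Lambda$. In $R$ this branch is $[i,t_\lambda]$, attached at $i$. In $S$ it is $[j,t_\lambda]$, attached at $j$. Both functions are the height.

**A coupling of cost at most 2.** Start with the spine. For each $\lambda=(i,j)$, attach a cone over the segment between $i$ and $j$, and hang an edge from its apex. Map this space to $R$ by fixing the spine, sending each apex to its $i$, extending linearly over the cone, and sending the hanging edge linearly onto branch $\lambda$. Map it to $S$ in the same way, using $j$.

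A fiber over a spine point is a union of convex sets containing that point, and all other fibers are single points. So both maps are monotone. The two heights differ by at most $\max_\Lambda|i-j|=2$.

For the lower bound, we may pad a zigzag of length one with identity maps. So consider a graph zigzag $R\leftarrow X_1\to M\leftarrow X_2\to S$ of cost $C$. We may assume $C<n$. Let $R\xleftarrow{\alpha}L\xrightarrow{\beta}S$ be the coupling given by its limit.

**For each $\lambda$, some point of $L$ lies over branch $\lambda$ in both trees.** Choose $\ell\in L$ such that $\alpha(\ell)$ is the tip of branch $\lambda$. Then $\beta(\ell)$ has height greater than $t_\lambda-n\ge3n$. It therefore lies on a branch $\kappa$ with $t_\kappa>t_\lambda-n$.

Let $I$ be the segment from $\beta(\ell)$ to the tip of $\kappa$. The set $\alpha(\beta^{-1}(I))$ is connected, contains $\alpha(\ell)$, and lies above height $2n$. So it lies in branch $\lambda$, which gives $t_\kappa<t_\lambda+n$. Hence $\kappa=\lambda$.

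**Cut points along the spine coincide in $M$.** Since $X_1$ is a graph, all but finitely many fibers of $X_1\to R$ are finite, and hence are single points. For $0\le k<n$, choose a spine point $r_k\in(k,k+1)$ whose fiber is a single point $x_k$. Let $u_k$ be the image of $x_k$ in $M$.

The point $r_k$ cuts $R$ into two closed subtrees. Their preimages in $X_1$ are connected and meet only in $x_k$. The images $U_k^-$ and $U_k^+$ of these preimages in $M$ are closed, connected and cover $M$. They meet only in $u_k$, because a connected fiber of $X_1\to M$ that meets both preimages contains $x_k$. Define $v_l$ and $V_l^\pm$ in the same way from $S$.

If $|k-l|\le1$, then $\{k,k+1\}\times\{l,l+1\}\subseteq\Lambda$. By the previous step, each of $U_k^-$ and $U_k^+$ meets both $V_l^-$ and $V_l^+$. Being connected, each contains $v_l$. Hence $u_k=v_l$, and it follows that $u_0=u_1=\dots=u_{n-1}$.

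A point of $L$ over $r_k$ lies over $u_k$. So the function value at $u_0=u_{n-1}$ is within $C$ of both $r_0<1$ and $r_{n-1}>n-1$. Thus $2C>n-2$. ∎
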